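\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\def\uu{\uparrow\uparrow}
\def\ud{\uparrow\downarrow}
\def\rv{{\bf r}}
\def\Rv{{\bf R}}
\def\xv{{\bf x}}
\def\yv{{\bf y}}
\def\zv{{\bf z}}
\def\e{{\rm e}}

\begin{document}
\title{Short-range correlation in the uniform electron gas: Lower bound on the exact pair-distribution function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gori-Giorgi and Perdew [Phys. Rev. B {\bf 64}, 155102 (2001)] estimated the short-range part of the pair-distribution function $g(r)$ of the uniform electron gas from Overhauser's two-electron model. We prove a lower bound on the $g(r)$ of the interacting many-electron ground state itself. For $r_s\ge1$ and $s=r/r_s\le1$, the average of $g$ inside a sphere of radius $r$ is at least $(s/1.81)^{2.38\sqrt{r_s}}(s/\e)^{Cr_s^{1/4}}$, where $C$ is an absolute constant. At low density the same bound holds for $g(r)$ point by point. It is independent of the number of electrons and of the spin polarization, and it assumes neither a fluid nor a crystal. Thus the Coulomb hole never develops a hard core, $g$ vanishes at most to finite order at contact, and the $\e^{-dr_s}$ decay of the fitted short-range expansion is too fast. The power $\sqrt{r_s}$ is optimal.
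\end{abstract}
\maketitle

\section{Introduction}

The pair-distribution function $g(r)$ of the uniform electron gas measures the density of electrons at distance $r$ from a given one, relative to the mean density $n=3/4\pi r_s^3$. Its part at $r<r_s$ describes the deepest region of the exchange-correlation hole. This is also the part that density-functional approximations transfer most successfully to real systems.\cite{BPE}

For $r_s\to0$, perturbation theory gives the short-range behavior of $g$.\cite{Geldart,Kimball} At larger $r_s$ there are Quantum Monte Carlo (QMC) data,\cite{Spink,Gunes} but close encounters become rare and hard to sample. Analytic estimates disagree at low density. Yasuhara's ladder formula\cite{Yasuhara} for $g(0)$ decays as $\e^{-A\sqrt{r_s}}$, up to a power, as does the WKB estimate for a Coulomb crystal.\cite{SVH} Qian's improved solution of the ladder equation\cite{Qian} decays as $r_s^{-2}$.

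Overhauser\cite{Ov} reduced the problem to the scattering of two electrons in a screened Coulomb potential. Gori-Giorgi and Perdew\cite{GP} solved this model and obtained the first coefficients of the small-$r$ expansion of $g$, which they fitted by polynomials in $r_s$ times $\e^{-dr_s}$. A self-consistent version followed.\cite{Davoudi} None of these calculations controls the error made in reducing the gas to two electrons.

Rigorous work on close encounters has concentrated on upper bounds. Lieb showed that the charges in a classical ground state stay at least $r_s$ apart.\cite{Lieb} Small-probability estimates are known for the classical Coulomb gas\cite{Thoma} and, with constants that depend on the particle number $N$, for bosonic minimizers of the Levy-Lieb functional.\cite{DGN} A lower bound requires a different argument, because a fermion wavefunction changes sign and tunneling amplitudes can cancel. The closest results are unique continuation at fixed $N$,\cite{Garrigue} and lower bounds on the one-electron density of an atom.\cite{Fournais,Goto} They give no estimate of $g$ in the thermodynamic limit.

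In this article we prove such an estimate. Let $P(s)$ be the mean number of electrons within a distance $sr_s$ of a given one, so that $P(s)/s^3$ is the average of $g$ inside that sphere. For every ground state with $r_s\ge1$, and every $0<s\le1$, we find
\begin{equation}
P(s)\ge\left(\frac{s}{1.81}\right)^{2.38\sqrt{r_s}}
\left(\frac{s}{\e}\right)^{Cr_s^{1/4}} .
\label{eq_simple}
\end{equation}
The constant $C$ does not depend on $N$, $r_s$, $s$, or the spin polarization. A sharper form is Eq.~(\ref{eq_main}). To our knowledge, this is the first positive lower bound inside the hole that holds for $N\to\infty$ at arbitrarily strong coupling.

We use a weighted identity of the kind introduced by Carleman, in the Hilbert-space setting of Agmon and Nirenberg.\cite{Carleman} The difficulty is to bound, uniformly in $N$, the force that the other electrons exert on a pair. This is done in Secs.~\ref{sec_force} and~\ref{sec_three}.

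\section{Uniform electron gas with pinned electrons}
\label{sec_pin}

We place $N$ electrons in a periodic cube with a neutralizing background. From now on lengths are in units of $r_s$ bohr and energies in units of $1/r_s$ hartree. Then
\begin{equation}
H=-\frac{h^2}{2}\sum_i\nabla_i^2+\sum_{i<j}v(\xv_i-\xv_j),
\qquad h=r_s^{-1/2},
\end{equation}
where $v$ is periodic, has zero mean, and satisfies $\nabla^2v=-4\pi\delta+3/N$. We assume that $h\le1$ and that the side of the cube is at least $20$. The numbers $N_\uparrow$ and $N_\downarrow$ are fixed but arbitrary, and $\Psi$ is any normalized ground state, with energy $E$. It is continuous and has square-integrable second derivatives.\cite{Kato} The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

Let $\rv=\xv_1-\xv_2$, let $\Rv$ be the midpoint of this pair, and let $r_{ij}=|\xv_i-\xv_j|$. We write $\langle F\rangle$ for a ground-state average. For a quantity attached to the pair $(1,2)$ we use $[F]=(N-1)\langle F\rangle$, which is the average of the sum over ordered pairs divided by $N$. Similarly, $\|u\|^2=(N-1)\int|u|^2$, with spins summed. A condition after a semicolon restricts an average. Thus
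\begin{equation}
P(s)=[1;\,r<s]=3\int_0^s g(r)\,r^2dr .
\end{equation}

To pin an electron at $\yv$ means to delete its kinetic energy and set its position equal to $\yv$, keeping its spin as an inert label. Let $H_1(\yv_1)$ and $H_2(\yv_1,\yv_2)$ be the Hamiltonians with one and two pinned electrons. They act on functions antisymmetric in the remaining, mobile, electrons. We first show that
\begin{equation}
H_1(\yv_1)\ge E-Ch,\qquad H_2(\yv_1,\yv_2)\ge E-Ch .
\label{eq_pin}
\end{equation}

Let $K$ be $H$ or $H_1(\yv_1)$, with lowest energy $E'$, and let $K(\yv)$ be obtained by pinning one more electron. It is enough to prove $K(\yv)\ge E'-Ch$. The operator $K(\yv)$ depends on $\yv$ only through $\Phi(\yv)=\sum_kv(\yv-\xv_k)$, summed over the other $N-1$ charges. Since $\nabla^2\Phi\le3$, a spherically symmetric average of $\Phi$ within a radius $\delta$ exceeds its central value by at most $\delta^2/2$.

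Suppose that $u$ vanishes whenever a mobile electron is within $\delta$ of $\yv$. Multiply $u$ by the lowest Dirichlet orbital of that sphere, and antisymmetrize. The permuted terms have disjoint supports, so there are no exchange terms. The variational principle for $K$ gives, on such $u$,
\begin{equation}
K(\yv)-E'\ge-\frac{\pi^2h^2}{2\delta^2}-\frac{\delta^2}{2}.
\label{eq_hole}
\end{equation}

For general $u$, let $d(\yv)$ be the smaller of $\epsilon\le1$ and the distance from $\yv$ to the nearest mobile electron. It is symmetric in those electrons, and its gradient in their coordinates has length at most $1$. Choose functions $\xi_m(d)$, $m\ge0$, supported in $2^{-m-1}<d/\epsilon<2^{-m+1}$, with $\sum\xi_m^2=1$ and $\sum\xi_m'^2\le C/d^2$. We apply Eq.~(\ref{eq_hole}) to each $\xi_mu$ and add the localization error\cite{CFKS} $\frac12h^2\sum|\nabla\xi_m|^2$. This gives
\begin{equation}
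K(\yv)-E'\ge-C\{h^2d(\yv)^{-2}+\epsilon^2\}.
\label{eq_ims}
\end{equation}

The singular term can be removed by averaging over $\yv$. Let $Y_\ell$ be the periodic sum of $\e^{-x/\ell}/x$. The function $\kappa=Y_\ell/4\pi\ell^2$ has unit integral, and a comparison of Fourier coefficients shows that
\begin{equation}
K(\yv)=(\kappa*K)(\yv)+\sum_kY_\ell(\yv-\xv_k)-3\ell^2\frac{N-1}{N}.
\label{eq_yukawa}
\end{equation}
The mean of $\e^{-x/\ell}/x$ over a sphere of radius $a\le\ell$ is at most $(\ell/a)\sinh(a/\ell)<2$ times its value at the center, whether or not the sphere encloses the origin. Also, $x^{-2}$ has integral $4\pi\epsilon$ over $x<\epsilon$. Therefore, for $\epsilon\le\ell$,
\begin{equation}
(\kappa*d^{-2})(\yv)\le\epsilon^{-2}
+\frac{2\epsilon}{\ell^2}\sum_kY_\ell(\yv-\xv_k).
\end{equation}
Insert Eq.~(\ref{eq_ims}) in the first term on the right of Eq.~(\ref{eq_yukawa}), with $\ell=\sqrt h$ and $\epsilon=c\sqrt h$. The coefficient of $\sum_kY_\ell$ is $1-2Cch^{3/2}$, which is positive for small $c$. The other terms are at least $E'-Ch$. This proves Eq.~(\ref{eq_pin}).

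We need two consequences. Both use the identity
\begin{equation}
\langle W\Psi|H-E|W\Psi\rangle=\tfrac12h^2\langle|\nabla W|^2\rangle,
\label{eq_W}
\end{equation}
which holds for any real Lipschitz function $W$, symmetric or not.

The first limits the crowding around an electron. Define $\nu=1+\sum_{k\ge2}\psi(\xv_1-\xv_k)$, where $\psi$ is the periodic sum of $\e^{-2x}$. The number of electrons within any fixed distance of $\xv_1$ is at most a constant times $\nu$, and $|\nabla\nu|^2\le8\nu^2$. Since $\psi\le Y_1$, Eqs.~(\ref{eq_pin}) and~(\ref{eq_yukawa}) with $\ell=1$ give $H_1(\xv_1)-E\ge\nu-C$. With $W=\e^{\sqrt\nu/2}$, Eq.~(\ref{eq_W}) then yields $\langle(\frac34\nu-C)\e^{\sqrt\nu}\rangle\le0$. Hence
\begin{equation}
\langle\e^{\sqrt\nu}\rangle\le C,\qquad P(3)\le C.
\label{eq_moment}
\end{equation}

The second limits the relative kinetic energy. For $r\le4$ we write
\begin{equation}
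H-E=-h^2\nabla_\rv^2+A,\qquad A=-\tfrac14h^2\nabla_\Rv^2+B(\rv),
\label{eq_AB}
\end{equation}
where $B(\yv)=H_2(\Rv+\yv/2,\Rv-\yv/2)-E\ge-Ch$. Let $W$ be symmetric in electrons $3,\dots,N$ and vanish for $r\ge3$. Hardy's inequality and Eq.~(\ref{eq_W}) give
\begin{equation}
\tfrac14[W^2/r^2]\le\|\nabla_\rv(W\Psi)\|^2
\le[\tfrac12|\nabla W|^2+CW^2/h].
\label{eq_kin}
\end{equation}

\section{Screened Coulomb potential and the force on a pair}
\label{sec_force}

Fix $\Rv$ and the positions of the other electrons, and put $\zv_k=2(\xv_k-\Rv)$. Consider $B(\yv)$ inside a sphere of radius $D\le4$. Its Laplacian contains the constant $3/N+3(N-2)/2N=3/2$. It also contains a unit point charge at the origin and charges $2$ at the points $\pm\zv_k$. With $U(y)=1/y+y^2/4$, Green's formula gives the exact representation
\begin{align}
B(\yv)={}&U(y)-U(D)+\oint p(\yv,\yv')B(\yv')\nonumber\\
&+2\sum_{z_k<D}\{G(\yv,\zv_k)+G(\yv,-\zv_k)\}.
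\label{eq_green}
\end{align}
Here $\oint$ is the average over $y'=D$, and the Poisson kernel is
\begin{equation}
p=\frac{1-x^2}{q^{3/2}},\qquad q=1-2x\cos\gamma+x^2,
\end{equation}
where $x=y/D$ and $\gamma$ is the angle between $\yv$ and $\yv'$. The Dirichlet Green function is
\begin{equation}
G(\yv,\zv)=\frac1{|\yv-\zv|}-\frac{D/z}{|\yv-\zv^*|}\ge0,
\end{equation}
with $\zv^*=D^2\zv/z^2$. The $\yv$-independent operators in $B$ cancel between the two sides because $\oint p=1$.

Averaging over a sphere in this way is the idea of Lieb's separation argument,\cite{Lieb} and the term $y^2/4$ is known from the classical plasma.\cite{Jancovici} Choosing $D=D_0=2^{1/3}$ gives
\begin{equation}
B(\rv)\ge U_0(r)-Ch,
\label{eq_U0}
\end{equation}
where $U_0=U(r)-U(D_0)$ for $r<D_0$ and $U_0=0$ beyond. This is Overhauser's potential with its radius changed to $D_0$.

A lower bound on $g$ requires information in the opposite direction: the barrier must not rise too steeply as $r$ decreases. We apply $2+\yv\cdot\nabla_\yv$ to Eq.~(\ref{eq_green}) at fixed $D$, and then set $\yv=\rv$ and $D=5r/3$, for $r\le2$. The first two terms give
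\begin{equation}
\frac1r+r^2-2U(5r/3)=-\frac1{5r}-\frac{7r^2}{18}.
\end{equation}

The Poisson kernel becomes
\begin{equation}
(2+x\partial_x)p=\frac{3(1-x^2)^2}{2q^{5/2}}-\frac{5x^2-1}{2q^{3/2}},
\label{eq_kernel}
\end{equation}
whose average is $2$. Since $B(-\yv')=B(\yv')$, only the sum of its values at $q_\pm=1+x^2\pm2x|\cos\gamma|$ matters. We have
\begin{equation}
\sum_\pm(1+x^2-q_\pm)\,q_\pm^{-5/2}\ge0,
\end{equation}
because $q_-\le q_+$. The symmetrized kernel is therefore positive if $3(1-x^2)^2>(5x^2-1)(1+x^2)$. At $x=3/5$ the two sides are $1.2288$ and $1.088$. By Eq.~(\ref{eq_pin}), the surface term is then at least $-Ch$. This one inequality controls the force of all electrons outside the sphere, however many there are.

It remains to treat the electrons inside. From $G\ge0$, the image term is at most $1/|\yv-\zv|$, and $|\yv-\zv^*|\ge|\yv-\zv|$. Its gradient is thus at most $|\yv-\zv|^{-2}$, so that
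\begin{equation}
(2+\yv\cdot\nabla_\yv)G\ge-2y\,|\yv-\zv|^{-2}.
\end{equation}
Since $|\rv-\zv_k|=2r_{1k}$ and $|\rv+\zv_k|=2r_{2k}$, electron $k$ contributes at least $-2r/\min(r_{1k},r_{2k})^2$. It contributes only if $|\xv_k-\Rv|<5r/6$. In that case
\begin{equation}
\min(r_{1k},r_{2k})^2\le|\xv_k-\Rv|^2+\tfrac14r^2<\theta^2r^2,
\end{equation}
with $\theta=\sqrt{34}/6<1$. Collecting the terms, we obtain the operator inequality
\begin{equation}
2B+r\partial_rB\ge-\frac1{5r}-\frac{7r^2}{18}-Ch-\frac2r(b_1+b_2),
\label{eq_force}
\end{equation}
where
\begin{equation}
b_i=\sum_{k\ge3,\;r_{ik}\le\theta r}(r/r_{ik})^2 .
\end{equation}
The radius $5r/3$ is large enough to make the kernel positive. It is also small enough that a third electron inside the sphere belongs to a strictly closer pair.

\section{Weighted virial identity}
\label{sec_virial}

Fix $r_0=1.8096$, $r_1=1.8098$, and $r_*=1.81$. Let $t=\ln(r_*/r)$, and denote $\partial_t=-r\partial_r$ by a dot. For $f=r^{1/2}\Psi$, the Schr\"odinger equation reads
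\begin{equation}
-\ddot f+Mf=0,\qquad M=\hat L^2+\tfrac14+r^2A/h^2,
\end{equation}
where $\hat L^2$ is minus the Laplacian on the unit sphere. We write $(\cdot,\cdot)_t$ and $\|\cdot\|_t$ for the scalar product and norm in all variables other than $t$, including the factor $N-1$. Then $\int F(r)\|f\|_t^2dt=[F/r^2]$.

For $r\le r_*$ define
\begin{align}
{\cal N}(r)^2&=\tfrac15(r_*-r)+\tfrac7{72}(r_*^4-r^4),\label{eq_N}\\
\tau(r)^2&=\frac{{\cal N}(r)^2}{h^2}+\frac{\Gamma}{h}(r_*+1-r),\\
\phi(r)&=\int_r^{r_*}\tau(r')\,\frac{dr'}{r'},\qquad
\omega(r)=\frac{\e^{2\phi(r)}}{r}.
\end{align}
The large number $\Gamma$ will be fixed in Sec.~\ref{sec_result}; until then no constant depends on it. With $\tau_0=2\sqrt{\Gamma/h}$, we have $d\ln\omega/dt\ge\tau_0$, and so
\begin{equation}
\omega(r)\le(\rho/r)^{\tau_0}\omega(\rho)\qquad(\rho\le r\le r_*).
\label{eq_steep}
\end{equation}

Given $0<s\le1$, put $s_1=s\e^{-2\sqrt h}$ and $s_2=s\e^{-\sqrt h}$. Let $0\le\chi(r)\le1$ be smooth, supported in $s_1\le r\le r_*$, and equal to $1$ for $s_2\le r\le r_1$, with $|\dot\chi|+|\ddot\chi|\le C/h$. The function $u=\e^\phi\chi f$ satisfies
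\begin{equation}
-\ddot u+2\tau\dot u+(\dot\tau-\tau^2)u+Mu=Z,
\end{equation}
where $Z=-\e^\phi(\ddot\chi f+2\dot\chi\dot f)$. We take the real part of the scalar product with $2\dot u$ and integrate by parts:
\begin{align}
&\int\Big\{4\tau\|\dot u\|_t^2+\Big(\frac{d\tau^2}{dt}-\ddot\tau\Big)\|u\|_t^2
-(u,\dot Mu)_t\Big\}dt\nonumber\\
&\qquad=2\,{\rm Re}\int(\dot u,Z)_t\,dt .
\label{eq_virial}
\end{align}
All terms are finite, since the singularities $r_{ik}^{-2}$ of $\dot M$ are controlled by Hardy's inequality.

The weight has been chosen so that
\begin{equation}
\frac{d\tau^2}{dt}=\frac1{h^2}\Big(\frac r5+\frac{7r^4}{18}\Big)+\frac{\Gamma r}{h}.
\label{eq_dtau}
\end{equation}
This decreases with $t$. Hence $\tau^2$ is concave, so is $\tau$, and $-\ddot\tau\ge0$. The kinetic energy of $\Rv$ is nonnegative, which gives
\begin{equation}
-\dot M\ge(r^2/h^2)(2B+r\partial_rB).
\end{equation}
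The first two terms of Eq.~(\ref{eq_force}) now cancel the $h^{-2}$ terms of Eq.~(\ref{eq_dtau}). For large $\Gamma$, the remainder $(\Gamma r-Cr^2)/h$ is at least $r/h$. On the right of Eq.~(\ref{eq_virial}) we use $2|(\dot u,Z)_t|\le4\tau\|\dot u\|_t^2+\|Z\|_t^2$. The averages of $b_1$ and $b_2$ are equal, and we obtain
\begin{equation}
[\chi^2\omega]\le\frac4h[\chi^2\omega b_1]+\int\|Z\|_t^2dt .
\label{eq_carleman}
\end{equation}

The source $Z$ is confined to two shells. On each of them,
\begin{equation}
\int\|Z\|_t^2dt\le\frac{C}{h^2}\max\e^{2\phi}
\big(\|\Psi/r\|^2+\|\nabla_\rv\Psi\|^2\big),
\end{equation}
where the maximum and the norms are taken over the shell. For the inner shell we apply Eq.~(\ref{eq_kin}) to a function $W_s(r)$ that falls linearly from $1$ at $s_2$ to $0$ at $s$, so that $W_s'^2\le C/hs^2$. For the outer shell we use a function that falls from $1$ at $r=2$ to $0$ at $r=3$, together with Eq.~(\ref{eq_moment}). The result is
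\begin{equation}
\int\|Z\|_t^2dt\le\frac C{h^3}\Big\{\frac{\omega(s_1)P(s)}{s^2}+\omega(r_1)\Big\}.
\label{eq_source}
\end{equation}

\section{Three-electron configurations}
\label{sec_three}

The Overhauser model neglects the presence of a third electron near the pair. In Eq.~(\ref{eq_carleman}) such an electron appears through $b_1$. We now show that this term can be absorbed, because it always involves a closer pair, which carries a much larger weight.

The quantity $N[\chi^2\omega b_1]$ is the average of a sum over triples $(i,j,k)$ with $s_1\le r=r_{ij}\le r_*$ and $r_{ik}\le\theta r$. Assign each triple to the closest pair $\{a,b\}$ among the electrons in the closed ball of radius $r$ about $\xv_i$. Ties have probability zero. Put $\rho=r_{ab}$. Then $\rho\le r_{ik}\le\theta r$, and the triple contributes at most $\omega(r)(r/\rho)^2$.

Suppose first that $\rho\ge s_1$. By Eq.~(\ref{eq_steep}), the contribution is at most $(\rho/r)^{\tau_0-2}\omega(\rho)$. We count the triples assigned to $\{a,b\}$ that have $r\le T\rho$.

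The electrons $i$ that occur lie within $T\rho$ of $\xv_a$. They are at least $\rho$ apart, since two closer ones would both lie in the ball about either, contrary to the choice of $\{a,b\}$. Comparing volumes, there are at most $(2T+1)^3$ of them. For a given $i$, all the electrons $j$ and $k$ that occur lie in the largest of its assigned balls, where all separations are at least $\rho$. There are thus at most $(2T+1)^9$ triples.

We sum over the ranges $2^m\le\theta r/\rho<2^{m+1}$, $m\ge0$. For $\tau_0\ge12$, the total assigned to $\{a,b\}$ is at most
\begin{equation}
C\sum_{m\ge0}2^{9m}(\theta2^{-m})^{\tau_0-2}\omega(\rho)
\le C\theta^{\tau_0}\omega(\rho).
\end{equation}

Suppose next that $\rho<s_1$. Each triple then contributes at most $C\omega(s_1)/\rho^2$. Its three electrons lie within $2r_*$ of $\xv_a$, so there are at most $C\nu_a^3$ triples, where $\nu_a$ is $\nu$ centered on electron $a$. The two cases give
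\begin{align}
[\chi^2\omega b_1]\le{}&C\theta^{\tau_0}[\omega;\,s_1\le r\le r_*]\nonumber\\
&+C\omega(s_1)[\nu^3/r^2;\,r<s_1].
\label{eq_three}
\end{align}

The first average on the right is at most $[\chi^2\omega]+\omega(s_1)P(s)+C\omega(r_1)$. For the second we apply Eq.~(\ref{eq_kin}) to $W=W_s\nu^{3/2}$. It is at most $CQ/hs^2$, where
\begin{equation}
Q=[\nu^3;\,r<s]\ge P(s).
\end{equation}
For large $\Gamma$, $4C\theta^{\tau_0}/h\le\frac12$ holds for all $h\le1$. The term in $[\chi^2\omega]$ can then be moved to the left of Eq.~(\ref{eq_carleman}). With Eq.~(\ref{eq_source}), this leaves
\begin{equation}
[\chi^2\omega]\le\frac{C}{h^3}\Big\{\frac{\omega(s_1)Q}{s^2}+\omega(r_1)\Big\}.
\label{eq_closed}
\end{equation}

\section{Short-range behavior of the pair-distribution function}
\label{sec_result}

The left side of Eq.~(\ref{eq_closed}) cannot be small, because the electrons cannot all be far apart. Those with no neighbor closer than $r_0$ are the centers of a periodic packing of spheres of radius $r_0/2$. By the Kepler theorem,\cite{Hales} no such packing fills more than a fraction $\pi/\sqrt{18}$ of space. Therefore
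\begin{equation}
P(r_0)\ge c_0=1-\frac{\pi}{\sqrt{18}}\Big(\frac2{r_0}\Big)^3>0 .
\end{equation}

If $P(s)\ge c_0/2$, the bound stated below is immediate. Otherwise $[\chi^2\omega]\ge c_0\omega(r_0)/2$. We now fix $\Gamma$ so large that, besides the earlier requirements, $Ch^{-3}(r_0/r_1)^{\tau_0}\le c_0/4$ for all $h\le1$. By Eq.~(\ref{eq_steep}), the last term of Eq.~(\ref{eq_closed}) is then at most $c_0\omega(r_0)/4$. Since $\omega(r_0)\ge\frac12$,
\begin{equation}
Q\ge c\,h^3s^3\e^{-2\phi(s_1)}.
\end{equation}
We have $\tau\le{\cal N}/h+C/\sqrt h$ and $\ln(s/s_1)=2\sqrt h$. It follows that $Q\ge\e^{-J}$, with
\begin{align}
J&=\frac{2I(s)}{h}+\frac C{\sqrt h}\ln\frac\e s,\\
I(s)&=\int_s^{r_*}{\cal N}(r)\,\frac{dr}r .
\label{eq_I}
\end{align}

Finally we remove the factor $\nu^3$ from $Q$. Electron 1 has at most $C\nu$ neighbors within $s$. For any $\Lambda\ge1$, Eq.~(\ref{eq_moment}) gives
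\begin{align}
Q&\le\Lambda^3P(s)+C\langle\nu^4;\,\nu>\Lambda\rangle\nonumber\\
&\le\Lambda^3P(s)+C\e^{-\sqrt\Lambda/2}.
\end{align}
Choose $\sqrt\Lambda=2J+C'$, with $C'$ such that the last term is below $\e^{-J}/2$. Then $P(s)\ge\e^{-J}/2\Lambda^3$, and $\ln\Lambda\le Ch^{-1/2}\ln(\e/s)$.

We have proved the following. {\it For every $r_s\ge1$, every $N$ for which the cube has side at least $20$, every spin polarization, every ground state, and every $0<s\le1$,}
\begin{equation}
\ln P(s)\ge-2\sqrt{r_s}\,I(s)-Cr_s^{1/4}\ln(\e/s),
\label{eq_main}
\end{equation}
{\it where $I$ is given by Eqs.~(\ref{eq_N}) and~(\ref{eq_I}), and $C$ is an absolute constant.} The bound passes to mixtures of ground states and to any limit $N\to\infty$. Since ${\cal N}(r)\le{\cal N}(0)<1.19$, it implies Eq.~(\ref{eq_simple}).

The bound also holds for $g$ itself. Let $n_2(\rv)$ be $|\Psi|^2$ integrated over all variables except $\rv$. Equations~(\ref{eq_AB}) and~(\ref{eq_U0}) give, in the sense of distributions,
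\begin{equation}
\tfrac12h^2\nabla^2n_2\ge(U_0-Ch)\,n_2 .
\end{equation}
In any ball about the origin where $U_0\ge Ch$, the spherical average of $n_2$ is therefore nondecreasing. There $g(s)\ge P(s)/s^3\ge P(s)$. Because $U_0$ diverges at the origin, this covers a fixed interval $0<s\le c$ for all $r_s\ge1$. Because $U_0(1)>0$, it covers all $0<s\le1$ once $r_s$ exceeds an absolute constant.

In particular, $g$ is strictly positive on these intervals, and its order of vanishing at contact is at most $2.38\sqrt{r_s}+Cr_s^{1/4}$. The hard core of the classical gas\cite{Lieb} is absent at every finite $r_s\ge1$, even in the thermodynamic limit.

To see that the power of $r_s$ is optimal, we compare with a routine estimate of Agmon type.\cite{Agmon} Let $S(r)=\int_r^\infty\sqrt{U_0}\,dr'$, which is bounded by $S(0)<\infty$ and by $CU_0(r)$. In Eq.~(\ref{eq_W}) take
\begin{equation}
W=\exp\{(1-\sqrt h)\,S(\max(r,s))/h\},
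\end{equation}
cut off between $r=2$ and $r=3$. Equation~(\ref{eq_U0}) gives $[(\sqrt h\,U_0-Ch)W^2]\le C$. The coefficient of $W^2$ exceeds $h$ except where $U_0=O(\sqrt h)$, and there $W^2\le\e^{C/\sqrt h}$. Hence $[W^2]\le\e^{C/\sqrt h}$, and
\begin{equation}
\ln P(s)\le-2\sqrt{r_s}\,S(s)+Cr_s^{1/4}.
\label{eq_upper}
\end{equation}
At fixed $s\le1$, the two bounds on $\ln P$ are both of order $-\sqrt{r_s}$.

The cusp of $g$ has the scale of one Bohr radius, which is $s=1/r_s$. Let $g_B=r_s^3P(1/r_s)$ be the average of $g$ within that distance of contact. For large $r_s$, Eqs.~(\ref{eq_main}) and~(\ref{eq_upper}) give
\begin{equation}
c\sqrt{r_s}\le-\ln g_B\le\{2.38+o(1)\}\sqrt{r_s}\ln r_s .
\label{eq_bohr}
\end{equation}
Thus $\ln(-\ln g_B)/\ln r_s\to\frac12$, as the WKB picture\cite{SVH} suggests.

We can now test the parametrization of Ref.~\onlinecite{GP}. In its final form, each coefficient is a polynomial times $\e^{-dr_s}$, with $d\ge0.4235$. On the other hand, Eq.~(\ref{eq_simple}) and its pointwise version give
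\begin{equation}
\ln g(s)\ge-0.405\,r_s-O(r_s^{3/4})
\end{equation}
throughout the range $\e^{-0.17\sqrt{r_s}}\le s\le1$. As $r_s\to\infty$, the fitted expansion therefore lies below the true $g$ by a factor exponentially large in $r_s$. This happens even at distances far smaller than the Bohr radius. The fit of $g(0)$ was made for $r_s\le10$, and our result does not question these formulas at metallic densities.

\section{Coupling-constant average and spin-polarized gas}

The coupling-constant average $\overline P(s)$ is the mean of $P(s)$ over density parameters between $0$ and $r_s$, at fixed $s$. For $r_s\ge2$ we keep only the interval from $1$ to $2$. Equation~(\ref{eq_simple}) then gives $\overline P(s)\ge c\,s^C/r_s$. The order of vanishing of the averaged hole is thus bounded independently of the density.

No spin-scaling assumption has been needed, since the proof holds for every $N_\uparrow$ and $N_\downarrow$ with the same constants. For the unpolarized ensemble obtained by averaging a ground state over spin rotations, one can also resolve the spins. Write $g=g_S+g_T$ as the sum of its nonnegative singlet and triplet parts. One third of the triplet pairs are antiparallel, so
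\begin{equation}
g_{\ud}=2g_S+\tfrac23g_T\ge\tfrac23g .
\end{equation}
All our lower bounds therefore apply to $g_{\ud}$, up to a factor $\frac23$.

At $r=0$ exactly, no positive bound can hold for all polarizations, since $g(0)=0$ in a fully polarized gas. It also vanishes in the member of a ferromagnetic multiplet that has $N_\uparrow=N_\downarrow$. A lower bound on the unpolarized $g(0)$ would thus have to exclude ferromagnetism, which we have not done.

\section{Conclusions and future directions}

The two-electron picture of short-range correlation can be replaced by an inequality for the full many-electron problem. Electrons far from a pair are controlled by the variational principle and the positivity of a Poisson kernel [Eq.~(\ref{eq_force})]. Electrons near it are controlled by counting closer pairs [Eq.~(\ref{eq_three})]. The result is an explicit lower bound on the pair-distribution function at every distance $0<r\le r_s$ [Eq.~(\ref{eq_main})], for the spherical-volume average at all $r_s\ge1$ and pointwise at low density. It has the correct order in $r_s$, and any parametrization meant for all densities must respect it.

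The result has limits. It does not determine $g(0)$ or the individual Taylor coefficients. We have not evaluated $C$, and because $\theta$ is close to $1$ the proof would give a large value, so the bound does not compete numerically with QMC at metallic densities. The rates $I(s)$ and $S(s)$ do not coincide. The logarithm in Eq.~(\ref{eq_bohr}) arises because our argument allows the lowest partial waves to cancel at contact; excluding this would be the next step toward $g(0)$ itself. An extension to the two-dimensional gas would need a substitute for Eq.~(\ref{eq_green}), since $1/r$ is not harmonic in the plane.

\begin{thebibliography}{99}
\bibitem{BPE} K. Burke, J. P. Perdew, and M. Ernzerhof, J. Chem. Phys. {\bf 109}, 3760 (1998).
\bibitem{Geldart} D. J. W. Geldart, Can. J. Phys. {\bf 45}, 3139 (1967).
\bibitem{Kimball} J. C. Kimball, Phys. Rev. B {\bf 14}, 2371 (1976).
\bibitem{Spink} G. G. Spink, R. J. Needs, and N. D. Drummond, Phys. Rev. B {\bf 88}, 085121 (2013).
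\bibitem{Gunes} M. H. G\"une\c{s}, Y. Yang, V. Gorelov, M. A. Morales, M. Gatti, L. Reining, and S. Zhang, arXiv:2610.40093.
\bibitem{Yasuhara} H. Yasuhara, Solid State Commun. {\bf 11}, 1481 (1972).
\bibitem{SVH} E. E. Salpeter and H. M. Van Horn, Astrophys. J. {\bf 155}, 183 (1969).
\bibitem{Qian} Z. Qian, Phys. Rev. B {\bf 73}, 035106 (2006).
\bibitem{Ov} A. W. Overhauser, Can. J. Phys. {\bf 73}, 683 (1995).
\bibitem{GP} P. Gori-Giorgi and J. P. Perdew, Phys. Rev. B {\bf 64}, 155102 (2001).
\bibitem{Davoudi} B. Davoudi, M. Polini, R. Asgari, and M. P. Tosi, Phys. Rev. B {\bf 66}, 075110 (2002).
\bibitem{Lieb} E. H. Lieb (unpublished); see N. Rougerie, arXiv:2203.06952, Theorem 4.5.
\bibitem{Thoma} E. Thoma, arXiv:2210.05902.
\bibitem{DGN} S. Di Marino, A. Gerolin, and L. Nenna, arXiv:2303.00496.
\bibitem{Garrigue} L. Garrigue, arXiv:1804.07564.
\bibitem{Fournais} S. Fournais, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, and T. \O stergaard S\o rensen, arXiv:math-ph/0608022.
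\bibitem{Goto} Y. Goto, arXiv:2611.17969.
\bibitem{Carleman} T. Carleman, Ark. Mat. Astr. Fys. {\bf 26B}, No.~17 (1939); S. Agmon and L. Nirenberg, Commun. Pure Appl. Math. {\bf 20}, 207 (1967).
\bibitem{Kato} T. Kato, Trans. Am. Math. Soc. {\bf 70}, 195 (1951); Commun. Pure Appl. Math. {\bf 10}, 151 (1957).
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, {\it Schr\"odinger Operators} (Springer, Berlin, 1987), Theorem 3.2.
\bibitem{Jancovici} B. Jancovici, J. Stat. Phys. {\bf 17}, 357 (1977).
\bibitem{Hales} T. C. Hales, Ann. Math. {\bf 162}, 1065 (2005).
\bibitem{Agmon} S. Agmon, {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, Princeton, 1982).
\end{thebibliography}

\end{document}
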